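# Conjugacy of gradings and the classification of higher preprojective skew group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two locally finite nonnegative gradings of a finitely generated algebra over an algebraically closed field commute up to an automorphism. In fact, all such gradings are conjugate into a single torus. This answers questions of Dramburg–Sandøy and of Dramburg.

We then determine, in every dimension, the finite groups $G\le \mathrm{SL}_{n+1}(\mathbb C)$ for which $\mathbb C[x_0,\dots,x_n]*G$ is a higher preprojective algebra. They are the groups containing a central junior element $z$ without nonzero fixed vectors. We list all the $n$-representation infinite algebras that arise. Up to derived equivalence, and also up to $n$-APR tilting, they are classified by the conjugacy classes of pairs $(G,z)$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, isomorphisms and equivalences are $k$-linear, and modules are left modules. Unless we speak of a $\mathbb Z$- or $\mathbb Q$-grading, a *grading* is a decomposition $R=\bigoplus_{i\ge0}R_i$ with $R_iR_j\subseteq R_{i+j}$ and $\dim R_i<\infty$. Its *graded radical* is $J=\operatorname{rad}R_0\oplus R_{>0}$. Two gradings *commute* if together they form a $\mathbb Z^2$-grading.

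The $n$-representation infinite algebras of Herschend, Iyama and Oppermann [HIO] are higher analogues of path algebras of non-Dynkin quivers. Such an algebra $A$ is the degree zero part of its higher preprojective algebra
$$\Pi(A)=T_A\operatorname{Ext}^n_A(DA,A),$$
which is Calabi–Yau. Many examples are found by starting with a Calabi–Yau algebra and searching for a *cut*, that is, a higher preprojective grading in which each arrow has degree $0$ or $1$. This raises two problems.

1. Does the search for cuts find all higher preprojective gradings?
2. What is the outcome for the skew group algebras of the McKay correspondence?

### Previous results

**Problem 1.** Dramburg and Sandøy [DS] asked whether every higher preprojective grading of an (almost) Koszul algebra is carried to a cut by an automorphism. They answered this in the $n$-representation finite case. In the infinite case they needed three assumptions: nilpotent generators, an acyclic quiver, and basicness or a common semisimple base. Acyclicity is not automatic [To].

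Bell–Zhang [BZ], Gaddis [Ga] and, most generally, Dramburg [D2] proved that a grading which is generated in degrees $0,1$ and semisimple in degree $0$ is unique up to automorphism. The theorem of [D2] holds over any field. That paper asks whether, without semisimplicity, two gradings generated in degrees $0,1$ commute up to automorphism.

**Problem 2.** Examples were constructed for cyclic [AIR], abelian [HIO] and metacyclic [Gi] groups. Thibault [Th] excluded subgroups of $\mathrm{SL}_{a}\times\mathrm{SL}_{b}$. Dramburg and Gasanova [DG1] classified the cuts for abelian groups up to mutation, in terms of junior elements. Existence of cuts for nonabelian subgroups of $\mathrm{SL}_3$ was treated case by case in [DG2, D1]. The paper [D1] leaves open a general criterion, whether there are gradings not conjugate to cuts, and whether the resulting algebras are always acyclic.

### New results

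We solve both problems. The first has an answer that needs no homological hypotheses.

**Theorem A.** *Let $R,R'$ be finitely generated graded algebras with graded radicals $J,J'$. Let $T,T'$ be maximal tori in their groups of graded automorphisms. The following are equivalent.*

1. *$R\cong R'$ as ungraded algebras.*
2. *$R/J^m\cong R'/J'^m$ as ungraded algebras for every $m$.*
3. *There is an isomorphism $\varphi\colon R\to R'$ with $\varphi T\varphi^{-1}=T'$.*

*If $R_0$ and $R'_0$ are basic, these are also equivalent to:*

4. *$R$ and $R'$ are Morita equivalent as ungraded algebras.*

*In particular, every grading of $R$ is carried by an automorphism to a grading defined by a cocharacter of $T$. The latter commutes with the given grading.*

This answers the question of [D2] over algebraically closed fields, with no restriction on the degrees of the generators.

**Corollary B.**

1. *Let $R$ be generated in degrees $0,1$ with $R_0$ semisimple, for example Koszul or almost Koszul. Every higher preprojective grading of $R$ is carried to a cut by an automorphism.*
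2. *If $R$ is Koszul, then the degree zero part of any grading of $R$ admits a Koszul grading. Hence an $n$-representation infinite algebra $A$ admits a Koszul grading if and only if $\Pi(A)$ does.*
3. *Up to automorphism, a finitely generated algebra has only finitely many gradings generated in degrees $0,1$. Hence the ungraded Morita class of $\Pi(A)$ determines a basic algebra $A$ up to finitely many possibilities.*
4. *If $R,R'$ are finitely generated graded algebras and $R[t_1,\dots,t_r]\cong R'[t_1,\dots,t_r]$ as ungraded algebras, then $R\cong R'$.*

Part (1) answers the question of [DS] in full. Part (4) removes, over algebraically closed fields, the hypotheses on the centre, the generators and $R_0$ from the cancellation theorems of [BZ, Ga, D2].

For Problem 2, take $k=\mathbb C$ and let $V$ have dimension $d=n+1\ge2$. Put $S=\operatorname{Sym}V$, and let $G\le \mathrm{SL}(V)$ be finite. Write $\mathrm E(x)=\exp(2\pi\sqrt{-1}\,x)$.

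Each $z\in G$ equals $\mathrm E(w_z)$ for a unique diagonalisable operator $w_z$ with eigenvalues in $[0,1)$. Following Ito and Reid, $z$ is *junior* if $\operatorname{tr}w_z=1$. Put
$$\operatorname{Jun}(G)=\{z\in Z(G) : z\text{ is junior and }V^z=0\}.$$

**Theorem C.** *The following are equivalent.*

1. *$S*G\cong\Pi(A)$ for some $n$-representation infinite algebra $A$.*
2. *$S*G$ is Morita equivalent to such a $\Pi(A)$.*
3. *Some noncommutative crepant resolution of $S^G$ is isomorphic to such a $\Pi(A)$.*
4. *$\operatorname{Jun}(G)\neq\emptyset$.*

To describe the algebras $A$, fix $z\in\operatorname{Jun}(G)$. Extend $w_z$ to a derivation of $S$, and let $V_{[a]}$ and $S_{[a]}$ be its $a$-eigenspaces. A *height function* for $z$ is a map $h\colon\operatorname{Irr}G\to\mathbb Q$ such that

- **(H1)** $z$ acts on $\rho$ by the scalar $\mathrm E(h(\rho))$;
- **(H2)** $h(\sigma)\le h(\rho)+a$ whenever $\sigma$ occurs in $V_{[a]}\otimes\rho$.

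For each $\rho$ choose a primitive idempotent $e_\rho\in\mathbb CG$ with $\mathbb CGe_\rho\cong\rho$. Define
$$A(G,z,h)=\bigoplus_{\rho,\sigma}e_\sigma\big(S_{[h(\sigma)-h(\rho)]}\otimes\mathbb CG\big)e_\rho\ \subseteq\ S*G .$$

**Theorem D.**

1. *Every $z\in\operatorname{Jun}(G)$ has a height function. The basic $n$-representation infinite algebras $A$ with $\Pi(A)$ Morita equivalent to $S*G$ are, up to isomorphism, exactly the algebras $A(G,z,h)$. They are Koszul and have acyclic quivers.*
2. *For $A=A(G,z,h)$ and $A'=A(G',z',h')$, the following are equivalent:*
   - *(a) $(G,z)$ and $(G',z')$ are conjugate under $\mathrm{GL}(V)$;*
   - *(b) $A'$ is an iterated $n$-APR tilt of $A$;*
   - *(c) $A$ and $A'$ are derived equivalent.*

For $n=1$ this is the derived classification of tame hereditary algebras into types $\tilde A_{p,q}$, $\tilde D$ and $\tilde E$.

## 2. Proof of Theorem A

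Let $R$ be a finitely generated graded algebra. Then $R/J^m$ is finite-dimensional, with radical $J/J^m$. For each $i$ we have $J^m\subseteq R_{>i}$ when $m$ is large, so $\bigcap_m J^m=0$. Any isomorphism $R/J^m\to R'/J'^m$ induces isomorphisms $R/J^l\to R'/J'^l$ for $l\le m$.

The main difficulty is that an isomorphism $R\to R'$ need not carry $J$ to $J'$. We show that the truncations nevertheless degenerate to one another. Comparing leading terms is an idea from [BZ, D2]. The use of maximal tori is modelled on the theory of complete commutative local rings; see [Ko].

### 2.1. Comparing the truncations

**Lemma 2.1.** *Suppose $R$ and $R'$ are Morita equivalent, and let $I\subseteq R$ be the ideal corresponding to $J'$. Then $R_0\to R/I$ is surjective with kernel $\operatorname{rad}R_0$.*

*Proof.* Identify the two module categories. The equivalence preserves finite-dimensional modules and finitely generated projective modules. Write $\langle P,M\rangle=\dim\operatorname{Hom}(P,M)$.

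Let $L_1,\dots,L_r$ be the simple $R/J$-modules. Choose primitive idempotents $e_i\in R_0$ such that $P_i=Re_i$ satisfies $\langle P_i,L_j\rangle=\delta_{ij}$. Define $L'_j$ and $P'_j$ in the same way from $R'$.

Let $M$ be a finite-dimensional module with action $\pi$. For $t\in k$, define a module $M_t$ on the same space by
$$\pi_t\Big(\sum_i x_i\Big)=\sum_i t^i\pi(x_i)\qquad(x_i\in R_i).$$
Let $P$ be a finitely generated projective module, given by an idempotent matrix $p$ over $R$. Then $\langle P,M_t\rangle=\operatorname{rank}\pi_t(p)$. The ranks of $\pi_t(p)$ and $1-\pi_t(p)$ are lower semicontinuous in $t$ and have constant sum. Hence both are constant.

Now $M_1=M$. The module $M_0$ is killed by $R_{>0}$, and $L_i$ occurs in it with multiplicity $\dim e_iM$. Therefore
$$\langle P,M\rangle=\sum_i\langle P,L_i\rangle\langle P_i,M\rangle .$$

Put $X=(\langle P_i,L'_j\rangle)$ and $Y=(\langle P'_j,L_i\rangle)$. The formula gives $YX=1$, and by symmetry $XY=1$. Mutually inverse matrices of nonnegative integers are permutation matrices. So the restrictions of the $L'_j$ to $R_0$ are exactly the simple $R_0$-modules, each occurring once. Since $R/I=\prod_j\operatorname{End}_k(L'_j)$, the lemma follows from Wedderburn's theorem. ∎

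**Proposition 2.2.** *In Theorem A, (1) implies (2). If $R_0$ and $R'_0$ are basic, then (4) implies (2).*

*Proof.* Let $I$ be as in Lemma 2.1. Under (1), using the equivalence induced by the isomorphism, we have $R/I^m\cong R'/J'^m$. Under (4) these two finite-dimensional algebras are Morita equivalent. They are basic by Lemma 2.1, so they are again isomorphic.

For an ideal $K\subseteq R$, let $\operatorname{in}K$ be the homogeneous ideal spanned by the top degree components of the elements of $K$. Filter $R/K$ by the images of the spaces $R_{\le i}$. The associated graded algebra is $R/\operatorname{in}K$.

By Lemma 2.1, $\operatorname{rad}R_0\subseteq I$. Also, for $x\in R_i$ with $i>0$ there is $x_0\in R_0$ with $x-x_0\in I$. Thus $J\subseteq\operatorname{in}I$. A product of top components is either zero or the top component of the product. Hence $J^m\subseteq\operatorname{in}(I^m)$, and
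$$\dim R'/J'^m=\dim R/\operatorname{in}(I^m)\le\dim R/J^m .$$
By symmetry equality holds, so $\operatorname{in}(I^m)=J^m$.

Thus $R/J^m$ is the associated graded algebra of a filtration on $R'/J'^m$. The same holds with the roles reversed.

Let $N$ be the common dimension, and let $\mathrm{GL}_N$ act on the space of multiplications on $k^N$. Rescaling a basis adapted to the filtration shows that an associated graded algebra lies in the orbit closure of the filtered algebra. So the orbits of $R/J^m$ and $R'/J'^m$ have the same closure. An orbit is open and dense in its closure, so the two orbits coincide. ∎

### 2.2. Lifting to the whole algebra

Let $\lambda$ be the action of $\mathbb G_m$ on $R$ that defines the grading.

**Lemma 2.3.** *The group $\operatorname{Aut}_{\rm gr}(R)$ is linear algebraic. Any maximal torus $T$ in it contains the image of $\lambda$, and is a maximal torus of the ungraded automorphism group $\operatorname{Aut}(R/J^m)$ for all large $m$.*

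*Proof.* Choose $l$ such that $W=R_{\le l}$ generates $R$. Take $m$ so large that $W$ embeds in $R/J^m$.

A degree preserving $f\in\mathrm{GL}(W)$ extends to an endomorphism of $R/J^m$ exactly when it respects the relations of that algebra. These are polynomial conditions on $f$. The extension is surjective, hence bijective.

So the groups $\operatorname{Aut}_{\rm gr}(R/J^m)$ form a descending chain of closed subgroups of $\mathrm{GL}(W)$. Their intersection is $\operatorname{Aut}_{\rm gr}(R)$, because $\bigcap J^m=0$. The chain stabilises, so for large $m$
$$\operatorname{Aut}_{\rm gr}(R)=\operatorname{Aut}_{\rm gr}(R/J^m).$$

The right side is the centraliser of $\lambda$ in $\operatorname{Aut}(R/J^m)$. The image of $\lambda$ is a central torus in this centraliser, so it lies in $T$. Any torus of $\operatorname{Aut}(R/J^m)$ containing $T$ therefore centralises $\lambda$, and so equals $T$. ∎

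*Proof of Theorem A.* The implications (3)⇒(1)⇒(4) are trivial. By Proposition 2.2 it remains to prove (2)⇒(3).

Maximal tori of a linear algebraic group are conjugate. By Lemma 2.3 there is therefore an $m_0$ such that, for each $m\ge m_0$, some isomorphism $\varphi_m\colon R/J^m\to R'/J'^m$ conjugates $T$ onto $T'$.

The resulting isomorphism $T\to T'$ is determined by the bijection it induces between the weights of $R/J^{m_0}$ and those of $R'/J'^{m_0}$. There are finitely many such bijections. So one isomorphism $T\to T'$ occurs for infinitely many $m$, and we use it to identify $T$ with $T'$. Passing to quotients, we obtain $T$-equivariant isomorphisms $R/J^m\cong R'/J'^m$ for every $m$.

The weight spaces of $T$ on $R$ and on $R'$ are finite-dimensional, since each lies in a single degree. Choose a finite set $\Sigma$ of characters such that
$$U=\bigoplus_{\chi\in\Sigma}R_\chi\ \text{ generates } R,\qquad U'=\bigoplus_{\chi\in\Sigma}R'_\chi\ \text{ generates } R'.$$
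For large $m$ these spaces embed in the truncations. Let $X_m$ be the set of equivariant linear isomorphisms $U\to U'$ that extend to algebra isomorphisms $R/J^m\to R'/J'^m$.

Each $X_m$ is nonempty. As in Lemma 2.3, it is closed in the variety of linear isomorphisms $U\to U'$. Also $X_{m+1}\subseteq X_m$. By noetherianity there is $f\in\bigcap_m X_m$.

Since $\bigcap J'^m=0$, the map $f$ respects all relations of $R$. Likewise $f^{-1}$ respects all relations of $R'$. So $f$ extends to an equivariant isomorphism $R\to R'$, which proves (3).

For the last assertion, take $R'$ to be $R$ with the second grading. That grading is defined by a cocharacter of $T'$. ∎

## 3. Proof of Corollary B

Suppose two gradings commute, and write $R=\bigoplus R_{i,j}$. The ideal $\bigoplus_{j>0}R_{0,j}$ of $R_0$ is nilpotent, and the same holds with the gradings exchanged. Hence both graded radicals equal
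$$J=\operatorname{rad}R_{0,0}\oplus\bigoplus_{(i,j)\ne(0,0)}R_{i,j}.$$
If $R_0$ is semisimple, then $R_0=R_{0,0}$.

**(1)** By Theorem A we may assume that the gradings commute. Let $j$ denote the preprojective degree. The preprojective grading is generated in degrees $0,1$, so $R_{i,j}\subseteq J^2$ for $j\ge2$. Since $J^2\cap R_1=0$, we get $R_1=R_{1,0}\oplus R_{1,1}$.

The algebra $R$ is generated by $R_0$ and $R_1$. So the part of preprojective degree $0$ is generated by $R_0\oplus R_{1,0}$, and the part of degree $1$ is generated as a bimodule by $R_{1,1}$. This is the definition of a cut in [DS].

**(2)** Again assume that the gradings commute. Take the minimal bigraded projective resolution of $R_0$. It is linear in the first degree, and all its second degrees are nonnegative. Its part of second degree $0$ is a linear projective resolution of $R_0$ over $\bigoplus_iR_{i,0}$. So this algebra is Koszul.

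The remaining implication, that $\Pi(A)$ is Koszul when $A$ is, is [GI, Theorem 4.21].

**(3)** Fix one grading, with radical $J$ and torus $T$. By Theorem A it suffices to count the cocharacters $\mu$ of $T$ that define gradings generated in degrees $0,1$. As in (1), such a $\mu$ takes only the values $0,1$ on the weights of $R/J^2$.

A subtorus acting trivially on $R/J^2$ acts trivially on every $J^m/J^{m+1}$, and hence on $R$. So these weights span the rational character space of $T$. There are therefore at most $2^{\dim T}$ choices for $\mu$. The second assertion now follows from (4)⇒(1) in Theorem A.

**(4)** By induction assume $r=1$, and give the new variables degree $1$. By Theorem A we may identify $C=R[t]=R'[s]$ so that the two gradings commute. They then have the same graded radical
$$\mathfrak J=J+(t)=J'+(s).$$

We adapt a trick of Hamann [Ha]. For $c\in k$, consider the central element $u=s+ct\in\mathfrak J$. Its coefficient of $t$ in $R[t]$ has the form $a+c$, and its coefficient of $s$ in $R'[s]$ has the form $1+cb$. Choose $c$ so that these are invertible modulo $J$ and $J'$ respectively. This excludes only finitely many values.

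The endomorphism of $C$ that fixes $R$ and sends $t$ to $u$ preserves $\mathfrak J$ and is surjective modulo $\mathfrak J^2$. It therefore induces an automorphism of each $C/\mathfrak J^m$. Hence
$$R/J^m=C/((t)+\mathfrak J^m)\cong C/((u)+\mathfrak J^m).$$
The same holds for $R'/J'^m$. Theorem A gives $R\cong R'$. ∎

**Remark 3.1.** The papers [DS, D2] suggest another route. They ask whether every idempotent can be carried to its degree zero component by an automorphism. This fails in general.

Let $C=\mathbb C[x,y]/(xy(x+y))$. The conductor sequence for the normalisation $\mathbb C[t]^3$ gives $\operatorname{Pic}C\cong(\mathbb C,+)$. Take a nontrivial invertible module $L$. Since $\dim C=1$, we have $L\oplus L^{-1}\cong C^2$. Let $e\in R=M_2(C)$ be the projection onto $L$. Then $eR(1-e)\cong L^{\otimes2}$ is not free over the centre of $R$, whereas $e_0R(1-e_0)$ is.

## 4. Gradings of skew group algebras

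From now on $k=\mathbb C$. Put $R=S*G$, and let $Z=S^G$ be its centre. The *standard grading* has $\deg V=1$ and $\deg G=0$, and it is Koszul. Since $G\le\mathrm{SL}(V)$, we have
$$\operatorname{rank}(g-1)\ge2\quad\text{for all }1\ne g\in G.\tag{4.1}$$

A *preprojective grading* will now mean one that identifies an algebra with $\Pi(A)$ for an $n$-representation infinite algebra $A$. We use the following theorem of Keller, Minamoto–Mori and Amiot–Iyama–Reiten; see [HIO, Theorem 4.35].

> **(CY)** A grading of an algebra $\Lambda$ is preprojective if and only if $\Lambda$ is bimodule $d$-Calabi–Yau of Gorenstein parameter $1$.

Here parameter $a$ means that $\Lambda$ is a perfect bimodule and $\operatorname{RHom}_{\Lambda^e}(\Lambda,\Lambda^e)[d]\cong\Lambda(a)$ as graded bimodules.

We describe a grading by its *Euler derivation*, which multiplies elements of degree $i$ by $i$. For $w\in\operatorname{End}_G(V)$, let $\partial_w$ be the derivation of $R$ that extends $w$ and kills $G$. Let $\epsilon_\rho$ be the central idempotent of $\mathbb CG$ belonging to $\rho$. For $h\colon\operatorname{Irr}G\to\mathbb C$, put $\hat h=\sum_\rho h(\rho)\epsilon_\rho$. Condition (H1) then says that $\mathrm E(\hat h)=z$ in $\mathbb CG$.

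**Lemma 4.1.** *Suppose $z=\mathrm E(w)$ lies in $G$ and $\mathrm E(\hat h)=z$. Then $\delta=\partial_w-\operatorname{ad}\hat h$ is the Euler derivation of a $\mathbb Z$-grading of $R$. For this grading, $R$ is bimodule $d$-Calabi–Yau of Gorenstein parameter $\operatorname{tr}w$.*

*Proof.* Since $z$ has finite order, $w$ is diagonalisable with rational eigenvalues, and $h$ is rational. Let $S_{[a]}$ denote the eigenspaces of $\partial_w$ on $S$. On $\epsilon_\sigma(S_{[a]}\otimes\mathbb CG)\epsilon_\rho$, the derivation $\delta$ acts by the scalar
$$a-h(\sigma)+h(\rho).\tag{4.2}$$
Conjugation by $z$ acts on this space both by $\mathrm E(a)$ and by $\mathrm E(h(\sigma)-h(\rho))$. So (4.2) is an integer whenever the space is nonzero.

First give $R$ the $\mathbb Q$-grading defined by $\partial_w$. The Koszul bimodule resolution has terms
$$R\otimes_{\mathbb CG}\big(\textstyle\bigwedge^jV\otimes\mathbb CG\big)\otimes_{\mathbb CG}R,$$
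and it is homogeneous. It is self-dual through the pairings $\bigwedge^jV\otimes\bigwedge^{d-j}V\to\bigwedge^dV$; see [BSW]. The space $\bigwedge^dV$ is the trivial $G$-module, placed in degree $\operatorname{tr}w$. Hence
$$\operatorname{RHom}_{R^e}(R,R^e)[d]\cong R(\operatorname{tr}w).$$

Now regrade every graded bimodule $M$ by adding $h(\rho)-h(\sigma)$ to the degrees in $\epsilon_\sigma M\epsilon_\rho$. This turns $\partial_w$-graded bimodules into $\delta$-graded bimodules. It preserves projectives, and it commutes with shifts and with $\operatorname{Hom}_{R^e}(-,R^e)$. So the same formula holds for $\delta$. ∎

**Lemma 4.2.** *Let $w\in\operatorname{End}_G(V)$, and suppose that $\partial_w|_Z$ is the Euler derivation of a grading of $Z$. Then $z=\mathrm E(w)$ lies in $Z(G)$, and $w$ is diagonalisable with positive rational eigenvalues. If $\operatorname{tr}w=1$, then $z\in\operatorname{Jun}(G)$ and $w=w_z$.*

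*Proof.* The automorphism $z=\mathrm E(\partial_w)$ of $S$ fixes $S^G$ pointwise. So $z\in G$ by Galois theory. It is central because $w$ commutes with $G$. As before, $w$ is diagonalisable with rational eigenvalues.

Let $v$ be an eigenvector with eigenvalue $a$. Then $\prod_{g}g(v)$ is a nonconstant element of $Z$ of degree $a|G|$. The grading is nonnegative and its degree zero part is finite-dimensional, so $a>0$. If $\operatorname{tr}w=1$, then $d\ge2$ forces every eigenvalue to lie in $(0,1)$. ∎

**Proposition 4.3.** *The preprojective gradings of $R$ that commute with the standard grading are exactly those with Euler derivation*
$$\delta_{z,h}=\partial_{w_z}-\operatorname{ad}\hat h,$$
*where $z\in\operatorname{Jun}(G)$ and $h$ is a height function for $z$. Every $z\in\operatorname{Jun}(G)$ has a height function.*

*Proof.* Let $z\in\operatorname{Jun}(G)$, and let $h$ satisfy (H1). By Lemma 4.1, $\delta_{z,h}$ defines a $\mathbb Z$-grading of Gorenstein parameter $1$. It commutes with the standard grading. Its components are finite-dimensional by (4.2), because $w_z$ has positive eigenvalues.

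Since $R$ is generated by $\mathbb CG$ and $V\otimes\mathbb CG$, this grading is nonnegative exactly when (H2) holds. In that case it is preprojective by (CY).

If we choose $h$ with values in $[0,1)$, then the integers (4.2) are greater than $-1$. So they are nonnegative, and this $h$ is a height function.

Conversely, let $\delta$ be the Euler derivation of a preprojective grading that commutes with the standard one.

*Step 1: the form of $\delta$.* By the start of §3, $\delta$ kills $\mathbb CG$. It preserves the standard degree, so
$$\delta(v)=\sum_{g\in G}\delta_g(v)\,g\qquad(v\in V)$$
with $\delta_g\in\operatorname{End}(V)$. Apply $\delta$ to $uv=vu$ and compare coefficients of $g$. This gives
$$\delta_g(u)\,(g(v)-v)=\delta_g(v)\,(g(u)-u)\qquad(u,v\in V)\tag{4.3}$$
in $S$.

Let $g\neq1$. By (4.1) we can choose $u,v$ with $g(u)-u$ and $g(v)-v$ linearly independent. Unique factorisation gives $\delta_g(u)=c_g(g(u)-u)$ for a scalar $c_g$. Keeping this $u$ and letting $v$ vary in (4.3) gives $\delta_g=c_g(g-1)$.

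Put $w=\delta_1$ and $c=\sum_{g\ne1}c_gg$. Then $\delta(v)=w(v)+[c,v]$. This formula determines $w$ and $c$ uniquely, given that the coefficient of $1$ in $c$ is zero. Since $\delta$ commutes with conjugation by $G$, it follows that $w\in\operatorname{End}_G(V)$ and that $c$ is central in $\mathbb CG$. Therefore
$$\delta=\partial_w-\operatorname{ad}\hat h$$
for some $h\colon\operatorname{Irr}G\to\mathbb C$. Adding a constant, we may assume that $h$ vanishes on the trivial representation.

*Step 2: integrality.* The operators $\partial_w$ and $\operatorname{ad}\hat h$ commute, and $\mathrm E(\delta)=1$. Put $z=\mathrm E(w)$ and $q=\mathrm E(\hat h)=\sum q_gg$. Then $z(v)\,q=q\,v$ for all $v\in V$. That is, $q_g\,z(v)=q_g\,g(v)$ for all $g$ and $v$.

So $q_g\ne0$ forces $g=z$. Thus $z\in G$ and $q=q_zz$. Evaluating on the trivial representation gives $q_z=1$. This proves (H1).

*Step 3: the trace.* Lemma 4.1 and (CY) give $\operatorname{tr}w=1$. The centre $Z$ is a graded subalgebra, and $\delta|_Z=\partial_w|_Z$. So Lemma 4.2 gives $z\in\operatorname{Jun}(G)$ and $w=w_z$. Finally, (H2) holds because the grading is nonnegative. ∎

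## 5. Proof of Theorem C

Proposition 4.3 gives (4)⇒(1), and (1)⇒(2) is trivial.

A *noncommutative crepant resolution* of $Z$ is an algebra $\Lambda=\operatorname{End}_Z(M)$, with $M\ne0$ finitely generated and reflexive, that has finite global dimension and is maximal Cohen–Macaulay over $Z$ [VdB]. This class is closed under Morita equivalence. It contains $S*G\cong\operatorname{End}_Z(S)$ by Auslander's theorem. Hence (2)⇒(3).

For (3)⇒(4), let $\Lambda=\Pi(A)$ be such a resolution. Its centre $Z$ inherits a grading, which is connected because $Z$ is a domain. Apply Theorem A to $Z$. After twisting $M$ by an automorphism of $Z$, we may assume that this grading commutes with the standard one.

By (4.1), $\operatorname{Spec}S\to\operatorname{Spec}Z$ is étale outside codimension two. So the Euler derivation of $Z$ extends uniquely to a derivation of $S$. By uniqueness, the extension commutes with $G$ and preserves the standard degree. It is therefore $\partial_w$ for some $w\in\operatorname{End}_G(V)$.

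By Lemma 4.2, it suffices to show that $a=\operatorname{tr}w$ equals $1$. We compute the symmetry of the Hilbert series $H(t)=\sum_i\dim\Lambda_i\,t^i$ in two ways.

First, the eigenvalues of $w$ are positive, and the graded canonical module of $Z$ is
$$\omega_Z=\big(S\otimes\textstyle\bigwedge^dV\big)^G=Z(-a).$$
The reduced trace $\Lambda\to Z$ preserves degrees, since it is a constant multiple of the trace of left multiplication over the fraction field of $Z$. It induces a graded isomorphism $\Lambda\cong\operatorname{Hom}_Z(\Lambda,Z)$. Indeed, both sides are reflexive, and $\Lambda$ is a matrix algebra at every prime of height one.

For a graded maximal Cohen–Macaulay $Z$-module $N$, the Hilbert series of $\operatorname{Hom}_Z(N,\omega_Z)$ is $(-1)^dH_N(t^{-1})$ [BH, §4.4]. Hence
$$(-1)^dH(t^{-1})=t^aH(t).\tag{5.1}$$

Second, let $\nu$ be the Serre functor of $D^b(\operatorname{mod}A)$, let $\nu_n=\nu[-n]$, and let $\chi$ be the Euler form. Put $f(i)=\chi(A,\nu_n^{-i}A)$ for $i\in\mathbb Z$. Since $A$ is $n$-representation infinite, $f(i)=\dim\Lambda_i$ for $i\ge0$. Serre duality gives $f(-i)=(-1)^nf(i-1)$.

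Let $\Phi$ be the action of $\nu_n^{-1}$ on the Grothendieck group. The identity
$$(1-t^{-1}\Phi)^{-1}=-t\Phi^{-1}(1-t\Phi^{-1})^{-1}$$
gives, as rational functions,
$$H(t^{-1})=-\sum_{i\ge1}f(-i)t^i=(-1)^{d}\,tH(t).$$
Comparing with (5.1) gives $a=1$. ∎

## 6. Proof of Theorem D

Put $e=\sum_\rho e_\rho$. The algebra $eRe$ is Morita equivalent to $R$. Its standard grading is Koszul, with basic degree zero part $e\mathbb CGe$.

### 6.1. The list of algebras

Height functions exist by Proposition 4.3. By (4.2), $A=A(G,z,h)$ is the degree zero part of $eRe$ for the grading $\delta_{z,h}$. Passing to matrix algebras or full corners preserves $n$-representation infiniteness and commutes with $\Pi$. So $A$ is $n$-representation infinite and $\Pi(A)=eRe$. It is Koszul by Corollary B(2).

Since $S_{[0]}=\mathbb C$ and $S_{[a]}=0$ for $a<0$, we have $e_\rho Ae_\rho=\mathbb Ce_\rho$. For $\sigma\ne\rho$ we also have
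$$e_\sigma Ae_\rho\ne0\ \Longrightarrow\ h(\sigma)>h(\rho).\tag{6.1}$$
Hence $A$ is basic and its quiver is acyclic.

Conversely, let $A$ be basic and $n$-representation infinite, with $\Pi(A)$ Morita equivalent to $R$. By Theorem A we may identify $\Pi(A)$ with $eRe$ so that the preprojective and standard gradings commute. Then $e\mathbb CGe\subseteq A$.

We have $R\cong pM_N(eRe)p$ for a full idempotent $p\in M_N(e\mathbb CGe)$. So the grading of $eRe$ extends to a preprojective grading of $R$ that commutes with the standard one. By Proposition 4.3 it is given by some $\delta_{z,h}$. Thus $A=A(G,z,h)$, which proves part (1).

### 6.2. Tilting

We recall some facts about a basic $n$-representation infinite algebra $A$ and $\Pi=\Pi(A)$ from [HIO, IO].

The bimodule $\Pi_1$ is inverse to $DA[-n]$ under the derived tensor product, and $\Pi_j$ is its $j$-th derived tensor power. Hence $\operatorname{Hom}_A(\Pi_1,A)=0$, and right multiplication gives isomorphisms
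$$\Pi_i\cong\operatorname{Hom}_A(\Pi_j,\Pi_{i+j})\qquad(i,j\ge0).\tag{6.2}$$

Let $f$ be an idempotent with $Af$ simple. Then $\Pi_1f\oplus A(1-f)$ is a tilting module, and the opposite of its endomorphism algebra is the *$n$-APR tilt* of $A$ at $f$. In particular (b)⇒(c). By (6.2) the tilt is
$$fAf\ \oplus\ (1-f)A(1-f)\ \oplus\ (1-f)\Pi_1f.\tag{6.3}$$

*Proof of (a)⇒(b).* This extends the mutation argument of [IO, DG1]. We may assume $(G,z)=(G',z')$. By (H1), $h-h'$ is integer valued. Subtracting an integer from $h'$ does not change $A'$, so we may assume $h'\le h$. We use induction on $\sum_\rho(h-h')(\rho)$.

Suppose $h\ne h'$. Among the $\rho$ with $h(\rho)>h'(\rho)$, choose one with $h(\rho)$ maximal. We claim that $Ae_\rho$ is simple.

If not, then $e_\sigma Ae_\rho\ne0$ for some $\sigma\neq\rho$. By (6.1) and maximality, $h(\sigma)=h'(\sigma)$. By (4.2), the space $e_\sigma Ae_\rho$ then has degree $h'(\rho)-h(\rho)<0$ for $\delta_{z,h'}$. This is impossible, and the claim follows.

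Let $h''$ be obtained from $h$ by lowering $h(\rho)$ by $1$. This lowers the degrees in $(e-e_\rho)Re_\rho$ by one, raises those in $e_\rho R(e-e_\rho)$ by one, and leaves the other degrees in $eRe$ unchanged. The first of these spaces has no component of degree zero, by the claim. So the new grading is nonnegative, and $h''$ is a height function.

By (6.3), $A(G,z,h'')$ is the $n$-APR tilt of $A$ at $e_\rho$. Since $h'\le h''$, the induction hypothesis applies. ∎

### 6.3. Recovering $(G,z)$ from the derived category

It remains to prove (c)⇒(a). Put $w=w_z$ and $w'=w_{z'}$.

*Step 1: a derived invariant.* By Rickard [Ri], a derived equivalence between $A$ and $A'$ yields a monoidal equivalence between their derived categories of bimodules. It sends $A$ to $A'$ and $DA$ to $DA'$. It therefore sends $\Pi(A)_1$ to $\Pi(A')_1$. So the graded algebra
$$C(A)=\bigoplus_{i\ge0}\operatorname{Hom}_{A^e}(A,\Pi_i)=\{x\in\Pi: ax=xa\text{ for all }a\in A\}$$
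is isomorphic to $C(A')$.

*Step 2: $C(A)$ is the centre of $\Pi$.* The centre of $\Pi=eRe$ is $Z$, graded by $\partial_w$, and $\Pi$ is torsion-free over $Z$.

The degrees $j$ with $Z_j\ne0$ form a submonoid of $\mathbb N$. Suppose that $m\ge1$ divides all of them. Then $\mathrm E(w/m)$ fixes $Z$ pointwise, so it lies in $G\le\mathrm{SL}(V)$. Its determinant is $\mathrm E(1/m)$, so $m=1$. Hence $Z_j\ne0$ for all large $j$.

Let $x\in C(A)_i$. Left multiplication by $x$ is an $A$-linear map $\Pi_j\to\Pi_{i+j}$. By (6.2) there is $x_j\in\Pi_i$ with
$$xy=yx_j\quad\text{for all }y\in\Pi_j.$$
For large $j$, taking $0\ne y\in Z_j$ gives $x_j=x$. So $x$ commutes with $\Pi_j$ for all large $j$.

Given any homogeneous $y\in\Pi$, multiply it by a nonzero central element of large degree and then cancel that element. This shows that $x$ commutes with $y$. Thus $C(A)=Z$.

*Step 3: linearisation.* We now have an isomorphism $S^G\cong S^{G'}$ carrying $\partial_w$ to $\partial_{w'}$. We follow Prill's argument [Pr], keeping track of these derivations.

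Let $Y=V^*$ be the affine space with coordinate ring $S$. Let $Y_G$ and $Y_{G'}$ be the open subsets on which the respective groups act freely. By (4.1), their complements are finite unions of subspaces of codimension at least two. So both sets are simply connected. By the Chevalley–Shephard–Todd theorem, $Y_G/G$ is the smooth locus of $Y/G$, and likewise for $G'$.

The isomorphism $Y/G\cong Y/G'$ therefore lifts to a biholomorphism $F\colon Y_G\to Y_{G'}$ of universal covers, with $FGF^{-1}=G'$. By Hartogs' theorem, $F$ extends to a biholomorphism of $Y$.

The map $F$ carries the vector field $\partial_w$ to $\partial_{w'}$, because this holds on the quotients. Both fields vanish only at the origin, so $F(0)=0$. The derivative of $F$ at $0$ then conjugates $G$ to $G'$ and one linear vector field to the other. Dualising, we obtain an element of $\mathrm{GL}(V)$ that conjugates $(G,w)$ to $(G',w')$. It conjugates $z$ to $z'$. ∎

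## 7. Special cases

A central element acts by a scalar on each isotypic component of $V$. So $\operatorname{Jun}(G)$ can be read off without computing the McKay quiver.

**Irreducible groups.** If $V$ is irreducible, then $S*G$ is higher preprojective if and only if $G$ contains the scalar $\mathrm E(1/d)$. All the resulting algebras then form a single $n$-APR class.

**Obstructions.** A group with trivial centre never gives a higher preprojective algebra. If $G\le\mathrm{SL}(V_1)\times\mathrm{SL}(V_2)$ with $V_1,V_2\neq0$, then every $z$ with $V^z=0$ has $\operatorname{tr}w_z\ge2$. This recovers Thibault's theorem and extends it to all noncommutative crepant resolutions of $S^G$.

**Dimension two.** For $G$ cyclic of order $p+q$, the element with $w_z=\frac1{p+q}\operatorname{diag}(p,q)$ gives type $\tilde A_{p,q}$. For nonabelian $G$ we have $\operatorname{Jun}(G)=\{-1\}$, which gives types $\tilde D$ and $\tilde E$.

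**Dimension three.** If $V^z=0$, then exactly one of $z$ and $z^{-1}$ is junior. So the criterion is that some central element does not have $1$ as an eigenvalue. For irreducible groups this agrees with the lists in [DG2, D1]. For nonabelian reducible groups, called type (B), the centre consists of matrices $\operatorname{diag}(\zeta,\zeta,\zeta^{-2})$. The criterion then becomes $|Z(G)|\ge3$.

This corrects the type (B) statement in the arXiv version of [D1]. That statement predicts a cut whenever the two-dimensional summand is not self-dual and $G$ is not isomorphic to a subgroup of $\mathrm{SL}_2$. Consider the semidihedral group of order $16$ generated by
$$\operatorname{diag}(\zeta_8,\zeta_8^3,-1)\quad\text{and}\quad(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3).$$
It satisfies both conditions, but its centre has order $2$.

One can also see directly that this group has no cut. The variable $x_3$ gives a non-nilpotent loop at the two-dimensional irreducible representation of the dihedral quotient of order $8$. This loop must be cut. The central element $x_3^2$ then has degree $2$, so every $x_3$-arrow is cut. Each term of the superpotential contains an $x_3$-arrow, so no other arrow is cut. The degree zero part is therefore infinite-dimensional.
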